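# Growth of Sobolev norms for splitting schemes at non-resonant time steps and applications to kicked rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Diophantine condition on the time step cannot replace the CFL condition in the long time analysis of splitting methods. For an explicit Schrödinger system on the two-dimensional torus, whose exact solutions are bounded in every Sobolev space, the Lie and Strang schemes have absolutely continuous spectrum and polynomially growing Sobolev norms for every Diophantine step, however small. We also give a quantum kicked rotor with an analytic spin-1/2 kick whose energy, for every non-resonant period, grows at least linearly along a sequence of times, up to a logarithm. In the other direction, we prove that a smooth periodic scalar kick never accelerates a wave packet ballistically, whatever the dimension, the period and the strength of the kick.

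## 1 Introduction

Splitting is the standard way to integrate a linear Schrödinger equation $i\partial_t u=-\Delta u+Bu$ on the torus $\mathbb T^d$. With a time step $\tau$, one iterates the unitary operator
$$U=e^{i\tau\Delta}e^{-i\tau B}.\tag{1.1}$$
Over bounded times the error is governed by commutators. Faou and Grébert [FG], building on Chodosh [Cho], estimate these for all $B$ in a class $\mathcal A_\rho$ of pseudo-differential matrices, systems included. They also bound the growth of Sobolev norms when $\rho<1$, and they name the long time behavior of numerical schemes as a goal of their calculus.

The difficulty over long times is that (1.1) sees the frequencies $|n|^2$ only modulo $2\pi/\tau$. For a dense set of resonant steps the scheme is unstable [FJ]. One remedy is to remove high frequencies by a CFL condition [Fao]. The other is to impose a non-resonance condition
$$\exists\,\gamma>0,\ \nu\ge1,\quad \forall j\in\mathbb Z\setminus\{0\},\qquad |e^{i\tau j}-1|\ge\gamma|j|^{-\nu}.\tag{1.2}$$
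We call such steps *Diophantine*, and almost every step is. For small regular potentials, conditions of this type give stability over exponentially long times [DF, CD]. Whether they give stability for all times is the question behind this paper.

The question is also a basic one in quantum chaos, since for a potential $B=V(x)$ the operator (1.1) is the quantum kicked rotor [CCIF]. In dimension one, non-resonance is expected to keep the energy bounded [FGP]. Bourgain [Bou] proved this for small kicks and most parameters. Shi and Wen [SW] recently treated a nearest-neighbor version at all couplings. In higher dimension, delocalization is predicted, both for scalar rotors [CGS] and at the quantum Hall transitions of spin-1/2 rotors [DETB, CT, KBMA]. However, the proofs of energy growth for smooth kicks known to us need resonant or Liouville periods [CG, DBF]. For large kicks in dimension $d\ge2$, we know of no improvement on the trivial ballistic upper bound.

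We prove three results. Below, $t$ is the number of steps.

In Section 4.1 we answer the question negatively in the framework of [FG]. We give one Hermitian system $B$ on $\mathbb T^2$, belonging to $\mathcal A_\rho$ for every $\rho>0$, such that for **every** Diophantine step, generic smooth data satisfy
$$\|U^tu\|_s\to\infty\qquad\text{and}\qquad \frac1T\sum_{t=1}^T\|U^tu\|_s\gtrsim T^{s/2}\qquad(s>0).$$
The exact solutions remain bounded (Theorem 4.1). The cause is topological: a Chern number forces a flux towards high frequencies.

In Section 4.2 we prove an upper bound with no hypothesis on the step or on the size of the potential. For every smooth real periodic $V$ and every $u\in H^s(\mathbb R^d)$, $s>0$, one has $\|U^tu\|_{H^s}=o(t^s)$ (Theorem 4.3). The classical counterpart is false, because of the accelerator modes of the standard map [Chi].

In Section 4.3 we consider a kick which rotates a spin by the angle $\pi$ about an axis depending analytically on $x\in\mathbb T^2$. For **every** $\tau\notin\pi\mathbb Q$, the mean kinetic energy satisfies
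$$\sum_{t\ge1}\frac{E(t)}{t^2}=\infty,\qquad E(t)=o(t^2)$$
(Theorem 4.5). To our knowledge this is the first proof of delocalization for an analytic kicked rotor at a Diophantine period. Both lower bounds concern systems, and we do not prove delocalization for a scalar potential.

Several ideas are borrowed. Asch, Bourget and Joye [ABJ] deduce absolutely continuous spectrum from a trace class flux of non-zero index. In Section 2 we reach a trace class flux by a normal form step. Section 3.2 adapts the subharmonicity argument of Herman [Her], with the quasi-momentum as the complex variable. Section 3.3 combines the index theorem of Bellissard, van Elst and Schulz-Baldes [BES] with the winding number of Floquet systems [RLBL, ST]. For random operators, topological delocalization was proved in [GKS].

*Notations.* Functions $\mathbb T^d\to\mathbb C^q$ are identified with their Fourier coefficients, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. We set $\langle n\rangle=1+|n|$, and $h^s$ has the norm $\|u\|_s^2=\sum\langle n\rangle^{2s}|u_n|^2$. Operators are infinite matrices with $q\times q$ entries $A(m,n)$, measured in the Hilbert–Schmidt norm. A function $V(x)$ is the matrix $\hat V(m-n)$, and $X_j=-i\partial_{x_j}$ is the diagonal matrix with entries $n_j$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. Implicit constants may depend on $\tau$.

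## 2 A class of matrices concentrated near a curve

In this section $d=2$ and $\tau>0$. Let $\Pi(x)$ be a smooth family of orthogonal projections of $\mathbb C^q$, with Chern number
$$\operatorname{Ch}(\Pi)=\frac i{2\pi}\int_{\mathbb T^2}\operatorname{tr}\big(\Pi[\partial_1\Pi,\partial_2\Pi]\big)\,dx\in\mathbb Z .$$
The standard example is
$$\Pi_0=\frac12\Big(1+\frac{\mathbf m\cdot\sigma}{|\mathbf m|}\Big),\qquad \mathbf m(x)=(\sin x_1,\ \sin x_2,\ 1-\cos x_1-\cos x_2).\tag{2.1}$$
Its Chern number is $\pm1$, because the south pole is a regular value of $\mathbf m/|\mathbf m|$ with a single preimage.

Let $\lambda$ be a smooth real function on $\mathbb R^2$, equal to $\frac{\xi_2}{|\xi|}\log|\xi|$ for $|\xi|\ge1$. We set
$$B=\Pi\,\lambda(X)\,\Pi,\qquad W=e^{-i\tau B},\qquad D=e^{-i\tau|X|^2},\qquad U=DW.\tag{2.2}$$
We have $|\partial^\alpha\lambda(\xi)|\lesssim\langle\xi\rangle^{\rho-|\alpha|}$ for every $\rho>0$. Hence $B\in\mathcal A_\rho$ for every $\rho>0$, by [FG, Section 2].

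### 2.1 Definition and products

In polar coordinates, let $\theta_j(r)=\arcsin\frac{2\pi j}{\tau\log r}$ for $j=1,2$ and $r\ge r_0$, with $r_0$ large. Let $\Gamma$ be the union of the two curves $\theta=\theta_j(r)$. Thus $e^{-i\tau\lambda}=1$ on $\Gamma$. The region between the curves is
$$\Sigma=\{r\ge r_0,\ \theta_1(r)\le\theta<\theta_2(r)\}.$$
We put $Q=\mathbf 1_\Sigma(X)$ and $\delta(n)=1+\operatorname{dist}(n,\Gamma)$.

**Definition 2.1.** A matrix $A$ belongs to $\mathcal K_a$ if for all $\varepsilon>0$ and all $N$,
$$|A(m,n)|\lesssim_{\varepsilon,N}\langle n\rangle^{a+\varepsilon}\langle m-n\rangle^{-N}.$$
It belongs to $\mathcal G_a$ if these bounds hold with the additional factor $\delta(n)^{-N}$.

We have $\langle m\rangle\le\langle n\rangle\langle m-n\rangle$ and $\delta(m)\le\delta(n)\langle m-n\rangle$. Hence both classes are stable under adjoints, and
$$\mathcal K_a\mathcal K_{a'}\subset\mathcal K_{a+a'},\qquad \mathcal K_a\mathcal G_{a'}+\mathcal G_{a'}\mathcal K_a\subset\mathcal G_{a+a'}.$$
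Elements of $\mathcal K_a$ are compact when $a<0$. Moreover $\sum_{|n|\le R}\delta(n)^{-2}\lesssim R$. So for $a<-1$ the elements of $\mathcal G_a$ have summable entries, and are trace class.

### 2.2 A non-zero flux

This section is devoted to the following statement.

**Proposition 2.2.** *Assume (1.2). There is a bounded operator $Y$ such that $U^*YU-Y$ is trace class, with trace $\pm\operatorname{Ch}(\Pi)$.*

The operator $Y$ will be a correction of $Q$. We need three lemmas.

**Lemma 2.3.** *We have $W-1-(e^{-i\tau\lambda(X)}-1)\Pi\in\mathcal K_{-1}$ and $[Q,W]\in\mathcal G_{-1}$. Left or right multiplication by $W-1$ or $W^*-1$ maps $\mathcal G_a$ into $\mathcal G_{a-1}$.*

*Proof.* Write $\lambda$ for $\lambda(X)$. The commutator gains one order, so $B'=-[\Pi,[\Pi,\lambda]]$ lies in $\mathcal K_{-1}$. Since $\lambda+B'=\Pi\lambda\Pi+(1-\Pi)\lambda(1-\Pi)$, we have
$$W=1-\Pi+e^{-i\tau(\lambda+B')}\Pi .$$
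Let $M$ be the scalar matrix with entries $|B'(m,n)|$. By Dyson's expansion, the entries of $e^{-i\tau(\lambda+B')}-e^{-i\tau\lambda}$ are bounded by those of $\big(\sum_{j\ge1}\tau^jM^{j-1}/j!\big)M$. The series converges in each of the submultiplicative norms $\sum_k\langle k\rangle^N\sup_n|A(n+k,n)|$, so its sum lies in $\mathcal K_0$. This proves the first claim.

Next, $|e^{-i\tau\lambda(n)}-1|\lesssim\delta(n)\langle n\rangle^{\varepsilon-1}$. This follows from the mean value theorem if $\delta(n)\le|n|/2$, and is trivial otherwise. Therefore
$$|(W-1)(m,n)|\lesssim\delta(n)\langle n\rangle^{\varepsilon-1}\langle m-n\rangle^{-N},$$
which gives the third claim. It also gives the second, because $\mathbf 1_\Sigma(m)\ne\mathbf 1_\Sigma(n)$ implies $\delta(n)\lesssim\langle m-n\rangle$. ∎

**Lemma 2.4.** *The operator $QWQ$ is Fredholm on the range of $Q$, with index $\pm\operatorname{Ch}(\Pi)$.*

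*Proof.* For $r\ge r_0$ and $0\le\theta<2\pi$, let $\varphi=0$ if $\theta<\theta_1$, $\varphi=\tau\lambda-2\pi$ on $\Sigma$, and $\varphi=2\pi$ if $\theta\ge\theta_2$. For $s\in[0,1]$, put $F_s=e^{-i((1-s)\theta+s\varphi)}$ when $r\ge r_0$, and $F_s=1$ when $r<r_0$.

On $\{r\ge r_0\}$ the function $F_s$ is locally Lipschitz, also across $\theta=0$, with gradient $O(r^{-1}\log r)$. Hence $[F_s(X),\Pi]$ is compact, and $1-\Pi+\Pi F_s(X)\Pi$ is a norm continuous family of Fredholm operators. For $s=0$ its index is $\pm\operatorname{Ch}(\Pi)$, by the translation invariant case of the index theorem recalled in Section 3.3. By Lemma 2.3, modulo compact operators,
$$1-Q+QWQ\equiv1+Q(W-1)\equiv1+(F_1(X)-1)\Pi\equiv1-\Pi+\Pi F_1(X)\Pi .\qquad∎$$

We call the pair $(m,n)$ *resonant* if $|e^{i\tau(|m|^2-|n|^2)}-1|\le\langle n\rangle^{-1/2}$.

**Lemma 2.5.** *Assume (1.2) and let $A\in\mathcal G_{-1}$. The sum of $|A(m,n)|$ over the resonant pairs with $m\ne n$ is finite.*

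*Proof.* Put $a=1/(4\nu)$ and $\varepsilon=a/10$. We bound the contribution of $R\le|n|<2R$, for $R$ large and dyadic. The pairs with $|m-n|>R^\varepsilon$ or $\delta(n)>R^\varepsilon$ contribute $O(R^{-1})$.

Fix $k=m-n$ with $0<|k|\le R^\varepsilon$, and fix one of the two curves $\xi(r)=r(\cos\theta_j(r),\sin\theta_j(r))$. If $(n+k,n)$ is resonant, the integer $2k\cdot n+|k|^2$ belongs to
$$J=\{l\in\mathbb Z:\ |l|\le5R^{1+\varepsilon},\ |e^{i\tau l}-1|\le R^{-1/2}\}.$$
By (1.2), distinct elements of $J$ are at distance $\gtrsim R^{2a}$. Thus $\#J\lesssim R^{1+\varepsilon-2a}$.

Let $g(r)=2k\cdot\xi(r)+|k|^2$, and let $I$ be the set of $r\in[R/2,3R]$ such that $\operatorname{dist}(g(r),J)\le6R^{2\varepsilon}$. We have $1\le|\xi'|\le2$. The direction of $\xi'$ is $\psi=\theta_j+\arctan(r\theta_j')$, and
$$\psi'(r)\sim-\frac{2\pi j}{\tau r\log^2r}.$$
Hence the set of $r\in[R/2,3R]$ where $|\cos(\psi-\arg k)|\le R^{-a}$ is an interval of length $\lesssim R^{1-a}\log^2R$, possibly empty. Its complement consists of at most two intervals, on which $g$ is monotone and $|g'|\ge R^{-a}$. It follows that
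$$|I|\lesssim R^{1-a}\log^2R+\#J\,R^{2\varepsilon+a}\lesssim R^{1-a+3\varepsilon}.$$

Suppose $(n+k,n)$ is resonant and $n$ is within $R^\varepsilon$ of the curve. Then $|n-\xi(r)|\le3R^\varepsilon$ on an interval of length one, and this interval lies in $I$. Each $r$ is associated in this way with $O(R^{2\varepsilon})$ points $n$. So there are $O(R^{1-a+5\varepsilon})$ such points.

There are $O(R^{2\varepsilon})$ values of $k$, and each entry is $O(R^{\varepsilon-1})$. The total is $O(R^{8\varepsilon-a})$, which is summable over dyadic $R$. ∎

*Proof of Proposition 2.2.* The matrix $A=[Q,W]\in\mathcal G_{-1}$ has zero diagonal. Let $A^{\rm res}$ be its restriction to the resonant pairs. Define $K(m,n)=0$ on resonant pairs and
$$K(m,n)=\frac{A(m,n)}{1-e^{i\tau(|m|^2-|n|^2)}}$$
on the others. Then $K$ and $K'=D^*KD$ lie in $\mathcal G_{-1/2}$, and $K'-K=A^{\rm res}-A$. With $Y=Q+K$ we obtain
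$$U^*YU-Y=A^{\rm res}+(W^*-1)A+\big((W^*-1)K'W+K'(W-1)\big).$$

The first term is trace class by Lemma 2.5, and its trace is zero.

The third term lies in $\mathcal G_{-3/2}$ by Lemma 2.3. Its trace is $\operatorname{tr}(K'(W-1))-\operatorname{tr}((W-1)K')$. This vanishes, since both traces are given by the same absolutely convergent double sum.

The second term lies in $\mathcal G_{-2}$ and has the same diagonal as $W^*A=W^*QW-Q$. As $W$ is unitary, its trace is
$$\sum_{m,n}\big(\mathbf 1_\Sigma(m)-\mathbf 1_\Sigma(n)\big)|W(m,n)|^2=\operatorname{tr}(Q-SS^*)-\operatorname{tr}(Q-S^*S),\qquad S=QWQ .$$
Both traces are finite because $A$ is Hilbert–Schmidt. Their difference is $-\operatorname{ind}S$, and Lemma 2.4 concludes. ∎

## 3 Covariant families of matrices

We now take $d\ge1$, $\tau\neq0$ and $W=e^{-i\tau V(x)}$, where $V$ is smooth with values in the Hermitian $q\times q$ matrices. Translating the frequencies changes $e^{i\tau\Delta}$ by an affine phase. We therefore treat all affine phases together.

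### 3.1 A class of families of matrices

Let $\Omega=\mathbb T^d\times\mathbb T$, with normalized Lebesgue measure. For $\omega=(b,\phi)\in\Omega$ and $k\in\mathbb Z^d$, set
$$T_k\omega=(b+2\tau k,\ \phi+b\cdot k+\tau|k|^2),\qquad D_\omega=e^{-i(\tau|X|^2+b\cdot X+\phi)},\qquad U_\omega=D_\omega W .$$
Up to a constant phase, $U_\omega$ is the scheme (1.1) at quasi-momentum $b/2\tau$.

**Definition 3.1.** We denote by $\mathcal M$ the algebra of essentially bounded measurable families $A=(A_\omega)$ of operators on $h^0$ such that $A_\omega(m+k,n+k)=A_{T_k\omega}(m,n)$. We set
$$\mathcal T(A)=\int_\Omega\operatorname{tr}A_\omega(0,0)\,d\omega,\qquad \|A\|_{\mathcal T}^2=\sum_k\int_\Omega|A_\omega(k,0)|^2d\omega,\qquad \nabla_jA=i[X_j,A].$$

This is the usual crossed product construction [BES]. It gives a von Neumann algebra with finite faithful trace $\mathcal T$, and $\|A\|_{\mathcal T}^2=\mathcal T(A^*A)$. It contains $D$, $W$ and $U$. The *mean kinetic energy* after $t$ steps is
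$$E(t)=\sum_j\|\nabla_jU^t\|_{\mathcal T}^2=\int_\Omega\sum_k|k|^2|U^t_\omega(k,0)|^2\,d\omega .\tag{3.1}$$

If $\tau\notin\pi\mathbb Q$, Weyl's theorem applied to characters shows that every orbit of $T$ is equidistributed. Then $T$ is ergodic. Moreover, the integrand in (3.1) is continuous, so $E(t)$ is also a mean over Fourier modes for the periodic scheme $U_0=e^{i\tau\Delta}W$:
$$E(t)=\lim_{R\to\infty}\frac1{(2R+1)^d}\sum_{|n|_\infty\le R}\ \sum_m|m-n|^2|U_0^t(m,n)|^2.\tag{3.2}$$

### 3.2 Vanishing of the asymptotic velocity

Let $w=W^*[X_1,W]=-iW^*\partial_1W$ and $w_t=\frac1t\sum_{j=0}^{t-1}U^{-j}wU^j$. These are Hermitian elements of $\mathcal M$, and
$$U^{-t}X_1U^t=X_1+t\,w_t .\tag{3.3}$$
For $x'\in\mathbb T^{d-1}$, let $\mathsf T_L(x')$ be the $L\times L$ block Toeplitz matrix with symbol $W(\cdot,x')$. With $dx'$ normalized, put
$$\kappa_L=\int_{\mathbb T^{d-1}}\log|\det\mathsf T_L(x')|\,dx' .$$

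**Proposition 3.2.** *If $\limsup_{L\to\infty}\kappa_L>-\infty$, then $\|w_t\|_{\mathcal T}\to0$.*

We work in the slab $-L\le n_1<L$. Let $\mathcal M_L$ be the algebra of bounded families of matrices on this slab which are covariant for all $k$ with $k_1=0$. It has the finite trace
$$\operatorname{Tr}A=\sum_{j=-L}^{L-1}\int_\Omega\operatorname{tr}A_\omega(je_1,je_1)\,d\omega .$$
The restriction of $A\in\mathcal M$ to the slab is denoted by $A_L\in\mathcal M_L$.

The Fuglede–Kadison determinant $\operatorname{Det}A=\exp\operatorname{Tr}\log|A|$ has the following properties [Bro]:

- It is multiplicative. The determinant of a block triangular element is the product of the determinants of its diagonal blocks.
- If $A(y)$ is a polynomial in $y\in\mathbb C$, then $\log\operatorname{Det}A(y)$ is subharmonic.
- The mean of $\log\operatorname{Det}(A-z)$ over $|z|=1$ is at most $\operatorname{Tr}\log^+|A|$.

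Fix $f\in C_c^\infty(-1,1)$, nondecreasing on $(-1,0]$ and nonincreasing on $[0,1)$, with $f(0)=a>0$. Let $\chi=ff'$. A function $g$ of one variable is identified with the matrix $g(X_1/L)$. We set
$$c_0=2\|w\|,\qquad R=e^{c_0\chi/L},\qquad \ell_L=\log\operatorname{Det}(U_LR-1).$$
The matrix $R$ amplifies in the left half of the slab and damps in the right half. The first lemma says that the dynamics retains all this amplification, up to $\kappa_L$. The second says that a stationary current would remove an arbitrarily large amount of it.

**Lemma 3.3.** *We have $\log\operatorname{Det}(U_LR-z)=\ell_L$ for all $|z|=1$, and*
$$\ell_L\ge\kappa_L+\tfrac12c_0qa^2+o(1).$$

*Proof.* Translations of $(b_1,\phi)$ commute with $T_k$ when $k_1=0$, so they induce trace preserving automorphisms of $\mathcal M_L$. They fix $R$ and multiply $U_L$ on the left by an arbitrary factor $e^{i(cX_1+c')}$. This proves the first claim. It also shows that $\log\operatorname{Det}(y^{2X_1+1}U_LR-1)=\ell_L$ for $|y|=1$.

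Let $P$ and $P'$ project on the halves $n_1<0$ and $n_1\ge0$ of the slab. Then
$$A(y)=(P+y^{2X_1+1}P')U_LR-(y^{-2X_1-1}P+P')$$
is a polynomial in $y$. For $|y|=1$ it is the product of the unitary $y^{-2X_1-1}P+P'$ and of $y^{2X_1+1}U_LR-1$. Subharmonicity gives $\ell_L\ge\log\operatorname{Det}A(0)$.

Now $A(0)=PU_LR-P'$ is block triangular, with diagonal blocks $(PDP)(PWP)(PRP)$ and $-P'$. A Fourier transform in the transverse variables gives $\log\operatorname{Det}(PWP)=\kappa_L$. Finally, $\operatorname{Tr}(P\log R)$ tends to $c_0q\int_{-1}^0ff'=\frac12c_0qa^2$. ∎

**Lemma 3.4.** *If $p\in\mathcal M$ is an orthogonal projection commuting with $U$, then*
$$\ell_L\le\tfrac12c_0qa^2+\mathcal T(wp)\log(1+a^2)+o(1).$$

*Proof.* Let $Z=1+fpf$, so that $1\le Z\le1+a^2$. Taylor's formula and the rapid decay of $\hat W$ give, in operator norm,
$$U^*fU=W^*fW=f+L^{-1}f'w+O(L^{-2})=f+L^{-1}wf'+O(L^{-2}).$$
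As $U^*pU=p$, we deduce that $U^*ZU=Z+L^{-1}Y+O(L^{-2})$, where $Y=f'wpf+fpwf'$. Both $Z-1$ and $Y$ are supported in the slab. Restricting to it, we get
$$G:=ZU_LRZ^{-1}=U_L(1+L^{-1}S)+O(L^{-2}),\qquad S=(Y+c_0Z\chi)Z^{-1}.$$
Since $U_L$ is a contraction, $G^*G\le1+2L^{-1}\operatorname{Re}S+O(L^{-2})$. Also $\log\operatorname{Det}(G-z)=\ell_L$ on the unit circle, and $\operatorname{Tr}1=2qL$. Hence
$$\ell_L\le\operatorname{Tr}\log^+|G|\le\tfrac12\operatorname{Tr}(G^*G-1)_+\le L^{-1}\operatorname{Tr}(\operatorname{Re}S)_++O(L^{-1}).\tag{3.4}$$

Call a norm bounded sequence $N_L\in\mathcal M_L$ *negligible* if $\operatorname{Tr}(N_L^*N_L)=o(L)$. Such sequences form a self-adjoint two-sided ideal, and they satisfy $\operatorname{Tr}|N_L|=o(L)$. We write $\simeq$ for equality modulo this ideal. For $A,A'\in\mathcal M$ and $g\in C_c(\mathbb R)$,
$$A'_LA_L\simeq(A'A)_L,\qquad gA_L\simeq A_Lg,\qquad L^{-1}\operatorname{Tr}(gA_L)\to\mathcal T(A)\int_{-1}^1g .\tag{3.5}$$
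Indeed, the sequence $\alpha_k=\int|A_\omega(k,0)|^2d\omega$ is summable. For the first two differences, $\operatorname{Tr}(N_L^*N_L)$ is bounded respectively by
$$\|A'\|^2\sum_k\alpha_k\min(|k_1|,2L)\qquad\text{and}\qquad 2L\sum_k\alpha_k\|g(\cdot+k_1/L)-g\|_\infty^2 .$$
Both are $o(L)$ by dominated convergence. The last statement of (3.5) is a Riemann sum.

By (3.5), we have $Z^{-1}\simeq1-\frac{f^2}{1+f^2}\,p_L$ and
$$\operatorname{Re}S\simeq\chi_+^{1/2}M\chi_+^{1/2}-\chi_-^{1/2}M\chi_-^{1/2},\qquad M=c_0+\operatorname{Re}\big((wp+pw)_LZ^{-1}\big).$$
The choice of $c_0$ makes $M\ge0$. Therefore $\operatorname{Tr}(\operatorname{Re}S)_+\le\operatorname{Tr}(\chi_+M)+o(L)$. By (3.5) and the cyclicity of $\mathcal T$,
$$L^{-1}\operatorname{Tr}(\chi_+M)\to\int_{-1}^0ff'\Big(c_0q+\frac{2\mathcal T(wp)}{1+f^2}\Big)=\tfrac12c_0qa^2+\mathcal T(wp)\log(1+a^2).$$
We insert this in (3.4). ∎

*Proof of Proposition 3.2.* By von Neumann's ergodic theorem, $w_t$ converges in $\|\cdot\|_{\mathcal T}$. Since $\|w_t\|\le\|w\|$, the limit $v$ is a Hermitian element of $\mathcal M$, and it commutes with $U$.

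Let $p=\mathbf 1_{(-\infty,0)}(v)$. Then $p$ commutes with $U$, so $\mathcal T(wp)=\mathcal T(w_tp)$ for all $t$. In the limit, $\mathcal T(wp)=-\mathcal T(v_-)$. The two lemmas give
$$\limsup_{L\to\infty}\kappa_L\le-\mathcal T(v_-)\log(1+a^2).$$
As $a$ is arbitrary, $v\ge0$. But $\mathcal T(v)=\mathcal T(w)$ is the mean of $-\tau\,\partial_1\operatorname{tr}V$, which is zero. Hence $v=0$. ∎

**Lemma 3.5.** *The hypothesis of Proposition 3.2 holds in each of the following cases:*

*(i) $q=1$;*

*(ii) $d=2$, $W$ is real analytic, and $\sup_L\|\mathsf T_L(x'_0)^{-1}\|<\infty$ for one $x'_0\in\mathbb T$.*

*Proof.* Each $\mathsf T_L$ is a contraction. If $\hat W_k(x')$ are the Fourier coefficients of $W$ in $x_1$, then
$$\operatorname{tr}(1-\mathsf T_L^*\mathsf T_L)\le\sum_{k\in\mathbb Z}|k|\,|\hat W_k(x')|^2\le C .$$
Applying $-\log s\le(1-s)/s$ to the eigenvalues of $\mathsf T_L^*\mathsf T_L$, we obtain
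$$\log\|\mathsf T_L^{-1}\|\le-\log|\det\mathsf T_L|\le C\|\mathsf T_L^{-1}\|^2.\tag{3.6}$$

(i) We use the strong Szegő theorem [BS]. For a smooth complex function $g$ on $\mathbb T$, it says that the Toeplitz determinants of $e^g$ are equivalent to $\exp(L\hat g_0+\sum_{k\ge1}k\hat g_k\hat g_{-k})$. Here $g=-i\tau V(\cdot,x')$ is purely imaginary, so $|\det\mathsf T_L(x')|$ has a positive limit for each $x'$.

By (3.6), $\|\mathsf T_L(x')^{-1}\|$ is bounded for large $L$. The map $x'\mapsto\mathsf T_L(x')$ is Lipschitz uniformly in $L$. So the bound holds on a neighborhood of $x'$, and by compactness it is uniform on $\mathbb T^{d-1}$. We apply (3.6) again.

(ii) Let $\mathsf T'_L(x')$ be the Toeplitz matrix with symbol $W^{-1}(\cdot,x')$. The function $\det(\mathsf T_L'\mathsf T_L)$ extends $|\det\mathsf T_L|^2$ holomorphically to a strip around $\mathbb T$ independent of $L$. It is uniformly bounded there, because $1-\mathsf T_L'\mathsf T_L$ is a product of two off-diagonal blocks with bounded Hilbert–Schmidt norms. By (3.6), it is bounded below at $x_0'$.

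By Montel's theorem, a subsequence converges to a non-zero holomorphic function. Along this subsequence, by Hurwitz's theorem, the functions have boundedly many zeros near $\mathbb T$ and are bounded below once these zeros are divided out. So $\kappa_L$ stays bounded below. ∎

### 3.3 A parity obstruction

Here $d=q=2$ and $\tau\notin\pi\mathbb Q$.

**Proposition 3.6.** *Let $W=e^{-i\pi\Pi}=1-2\Pi$, where $\Pi(x)$ is a smooth orthogonal projection of rank one. If $\sum_{t\ge1}E(t)/t^2<\infty$, then $\operatorname{Ch}(\Pi)$ is even.*

Let $\mathcal S$ be the set of $A\in\mathcal M$ for which the norm $\|A\|+\|\nabla_1A\|_{\mathcal T}+\|\nabla_2A\|_{\mathcal T}$ is finite. We have
$$\|\nabla_jA\|_{\mathcal T}=\sup_{h\ne0}|h|^{-1}\|e^{ihX_j}Ae^{-ihX_j}-A\|_{\mathcal T}.$$
Hence $\mathcal S$ is a Banach $*$-algebra, closed under inversion in $\mathcal M$, and the same holds for matrices over $\mathcal S$. In particular $K_0(\mathcal S)$ is described by homotopy classes of orthogonal projections. We use two known theorems.

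*Index theorem* ([BES, Theorem 11]; see [PLB, Theorem 2] for matrix entries). Let the action of $\mathbb Z^2$ be ergodic and let $p$ be an orthogonal projection in a matrix algebra over $\mathcal S$. Let $F$ be the diagonal matrix with entries $(n_1+in_2)/|n|$, and $1$ at $n=0$. For almost every $\omega$, the operator $p_\omega Fp_\omega$ is Fredholm on the range of $p_\omega$. Up to a conventional sign, its index is
$$\operatorname{Ch}(p)=2\pi i\,\mathcal T\big(p[\nabla_1p,\nabla_2p]\big).$$

*Bott periodicity* [Bla, Section 9]. For a unital complex Banach algebra $\mathcal S$, sending $[p]$ to the loop $e^{2\pi isp}$, $0\le s\le1$, defines an isomorphism $K_0(\mathcal S)\to\pi_1(GL_\infty(\mathcal S))$.

The function $\operatorname{Ch}$ is additive, continuous and integer valued. So there is a homomorphism $\iota:\pi_1(GL_\infty(\mathcal S))\to\mathbb Z$ which takes the value $\operatorname{Ch}(p)$ on the loop $e^{2\pi isp}$.

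*Proof of Proposition 3.6.* Define $h(e^{-i\theta})=\theta$ for $-\pi<\theta\le\pi$. Let $H=h(U)$ and $\Lambda=h(D)$, so that $U=e^{-iH}$ and $D=e^{-i\Lambda}$. The matrix $\Lambda$ is diagonal, hence lies in $\mathcal S$.

The family $U^t_\omega$ depends on $\phi$ only through the factor $e^{-it\phi}$. Thus the powers of $U$ are orthogonal, entry by entry, and the spectral distribution of $U$ under $\mathcal T$ is uniform. Consequently $H=\sum_{t\ne0}\hat h_tU^t$ in $\|\cdot\|_{\mathcal T}$, with $|\hat h_t|=1/|t|$, and
$$\sum_j\|\nabla_jH\|_{\mathcal T}^2=2\sum_{t\ge1}\frac{E(t)}{t^2}<\infty .$$
So $H\in\mathcal S$, and $\gamma(s)=e^{isH}e^{-is\Lambda}e^{-i\pi s\Pi}$ is a loop in $GL(\mathcal S)$.

We now use time reversal. For $\omega=(b,\phi)$, let $\omega'=(-b,\phi+\pi)$ and define
$$(\vartheta A)_\omega(m,n)=\sigma_2\,A_{\omega'}(-n,-m)^T\sigma_2 .$$
Since $(T_k\omega)'=T_{-k}\omega'$, this is a linear anti-automorphism of $\mathcal M$. It preserves $\mathcal T$ and commutes with the adjoint and with $\nabla_j$. We extend it to matrices over $\mathcal M$ by also transposing them. As it reverses products, $\operatorname{Ch}(\vartheta p)=-\operatorname{Ch}(p)$. By Bott periodicity,
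$$\iota(\vartheta\gamma)=-\iota(\gamma).\tag{3.7}$$

For a $2\times2$ matrix $N$ we have $\sigma_2N^T\sigma_2=\operatorname{tr}N-N$. Hence $\vartheta\Pi=1-\Pi$ and $\vartheta W=-W$. Also $\vartheta D=-D$. It follows that $\vartheta U=WD=D^*UD$, and so $\vartheta H=D^*HD$. Finally $\vartheta\Lambda=h(-D)=\Lambda-\pi+2\pi p_0$, where $p_0=\mathbf 1_{(-\pi,0]}(\Lambda)$ is a diagonal projection. Thus
$$\vartheta\gamma(s)=e^{i\pi s\Pi}\,e^{-2\pi isp_0}\,e^{-is\Lambda}\,D^*e^{isH}D .$$

Consider paths in $GL(\mathcal S)$ starting at $1$, modulo homotopies with fixed endpoints. They form a group under pointwise multiplication, in which loops are central. The path $D^*e^{isH}D$ is homotopic to $e^{is\Lambda}e^{isH}e^{-is\Lambda}$: in $e^{is'\Lambda}e^{isH}e^{-is'\Lambda}$, move $s'$ linearly from $1$ to $s$. In this group we therefore have
$$\vartheta\gamma=e^{-2\pi isp_0}\,e^{i\pi s\Pi}\,\gamma\,e^{i\pi s\Pi}=e^{-2\pi isp_0}\,\gamma\,e^{2\pi is\Pi}.$$
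Since $\nabla p_0=0$, we get $\iota(\vartheta\gamma)=\iota(\gamma)+\operatorname{Ch}(\Pi)$. With (3.7), this gives $\operatorname{Ch}(\Pi)=-2\iota(\gamma)$. ∎

## 4 Applications

### 4.1 Instability of splitting schemes for every Diophantine step

**Theorem 4.1.** *Let $B$ be given by (2.2) with $\operatorname{Ch}(\Pi)\ne0$, for instance with $\Pi=\Pi_0$.*

*(i) The flow of $i\partial_tu=-\Delta u+Bu$ is bounded on every $h^s$, $s\ge0$, uniformly in time.*

*(ii) For every Diophantine $\tau>0$, the Lie scheme $U=e^{i\tau\Delta}e^{-i\tau B}$ has non-empty absolutely continuous spectrum. For every $u$ outside a proper closed subspace of $C^\infty(\mathbb T^2;\mathbb C^q)$, and every $s>0$,*
$$\#\{t\in\mathbb N:\ \|U^tu\|_s\le M\}\lesssim_{u,s}M^{2/s}\qquad(M\ge1).\tag{4.1}$$
*In particular $\|U^tu\|_s\to\infty$ and $\frac1T\sum_{t=1}^T\|U^tu\|_s\gtrsim T^{s/2}$. The same holds for both Strang schemes.*

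Compared with the instabilities of [FJ]:

- The steps form a set of full measure, and they are the steps usually regarded as safe. Condition (1.2) is in fact used to prove the instability.
- The equation is autonomous, and its perturbation has arbitrarily small positive order, but it is a pseudo-differential system rather than a scalar potential.
- Some single Fourier mode is an unstable initial datum, since these modes span a dense subspace.

*Proof.* (i) For $j\ge1$, the matrix $(|X|^2+B)^j-|X|^{2j}$ lies in $\mathcal K_{2j-2}$. Hence the conserved quantity $\|(|X|^2+B)^ju\|_0+\|u\|_0$ is equivalent to $\|u\|_{2j}$. The other values of $s$ follow by interpolation.

(ii) By Proposition 2.2 and Lemma A.1, the absolutely continuous subspace of $U$ is non-trivial. The smooth functions orthogonal to it form a proper closed subspace of $C^\infty$. For all other smooth $u$, Lemma A.2 gives (4.1). Taking $M=cT^{s/2}$ with $c$ small gives the bound on the mean. The two Strang schemes are unitarily equivalent to $U$, so Lemma A.2 applies to them as well. ∎

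**Remark 4.2.** The constants are not uniform in $\tau$, and $\Sigma$ begins at frequencies exponentially large in $1/\tau$. For almost every $\tau>4\pi$, the theorem also holds with a bounded perturbation $B\in\mathcal A_0$, obtained by taking $\lambda(\xi)=\xi_2/|\xi|$ for $|\xi|\ge1$. Then $\Gamma$ consists of two rays. For almost every $\tau$, their directions $e$ satisfy $|k\cdot e|\gtrsim|k|^{-2}$ for all $k\neq0$. The exceptional interval in Lemma 2.5 is then empty, and the rest of the proof is unchanged.

### 4.2 Absence of ballistic growth for scalar potentials

**Theorem 4.3.** *Let $d\ge1$, $V\in C^\infty(\mathbb T^d;\mathbb R)$ and $\tau\ne0$ be arbitrary.*

*(i) We have $E(t)=o(t^2)$.*

*(ii) For almost every $\omega$, every $s>0$ and every $u\in h^s$, we have $\|U_\omega^tu\|_s=o(t^s)$.*

*(iii) For every $s>0$ and every $u\in H^s(\mathbb R^d)$, we have $\|(e^{i\tau\Delta}e^{-i\tau V})^tu\|_{H^s(\mathbb R^d)}=o(t^s)$.*

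*Proof.* (i) By (3.3), $\|\nabla_1U^t\|_{\mathcal T}=t\|w_t\|_{\mathcal T}$. This is $o(t)$ by Proposition 3.2 and Lemma 3.5(i). The other coordinates are treated in the same way.

(ii) Lance's ergodic theorem [Lan] says that the ergodic means of a trace preserving automorphism of $\mathcal M$ converge almost uniformly. Here the limit is $0$. Thus there are projections $p_j\in\mathcal M$ with $\mathcal T(1-p_j)\le2^{-j}$ and $\|w_tp_j\|\to0$ as $t\to\infty$.

For almost every $\omega$, the projections $p_{j,\omega}$ tend strongly to $1$. As $w_t$ is bounded, $w_{t,\omega}$ then tends strongly to $0$. By (3.3) in each coordinate, $\|U_\omega^tu\|_1=o(t)$ for all $u\in h^1$.

For integers $s\ge1$, the commutator estimate gives $\|U_\omega u\|_s\le\|u\|_s+C_s\|u\|_{s-1}$. By induction and interpolation,
$$\|U^t_\omega u\|_s\lesssim_s\langle t\rangle^s\|u\|_s\qquad(s\ge0),\tag{4.2}$$
uniformly in $\omega$. For smooth $u$, interpolation between (4.2) and the case $s=1$ gives $o(t^s)$ for every $s>0$. This extends to $h^s$ by density and (4.2).

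(iii) In the Bloch decomposition, the fiber of $e^{i\tau\Delta}e^{-i\tau V}$ at $\xi\in[0,1)^d$ is $U_\omega$ with $\omega=(2\tau\xi,\tau|\xi|^2)$. The conclusion of (ii) does not depend on $\phi$, so it holds for almost every $\xi$. We conclude by dominated convergence, using (4.2). ∎

**Remark 4.4.** Part (i) also holds for the quasi-periodically modulated kicks $V(x,y+t\varpi)$, $y\in\mathbb T^{d'}$, of [CGS]. It holds for every frequency vector $\varpi$, once the energy is averaged over $y$. One works on $\mathbb Z^{d+d'}$, multiplies $D_\omega$ by $e^{-i\varpi\cdot n'}$, and lets the new translations act by $\phi\mapsto\phi+\varpi\cdot k'$. These commute with translations of $(b_1,\phi)$, so Section 3.2 applies unchanged.

### 4.3 A delocalized kicked rotor

**Theorem 4.5.** *Let $\Pi$ be a smooth rank one orthogonal projection of $\mathbb C^2$ on $\mathbb T^2$, with odd Chern number, and let $W=e^{-i\pi\Pi(x)}$. For every $\tau\notin\pi\mathbb Q$, the kicked rotor $e^{i\tau\Delta}W$ satisfies*
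$$\sum_{t\ge1}\frac{E(t)}{t^2}=\infty,\qquad\text{and hence}\qquad\limsup_{t\to\infty}\frac{(\log t)^{1+\varepsilon}E(t)}{t}=\infty\quad\text{for all }\varepsilon>0.$$
*There is a wave packet $u\in\bigcap_sH^s(\mathbb R^2;\mathbb C^2)$ for which the same holds with $\|(e^{i\tau\Delta}W)^tu\|_{H^1}^2$ in place of $E(t)$.*

*If $\Pi$ is real analytic and uniformly close enough to the projection $\Pi_0$ of (2.1), then moreover $E(t)=o(t^2)$.*

*Proof.* The divergence is Proposition 3.6, for the potential $V=\pi\Pi/\tau$.

Cover the square $[0,\pi/|\tau|]^2$ by finitely many unit cells. Consider the finitely many functions whose Fourier transform is the indicator of one of these cells times a basis vector of $\mathbb C^2$. Each of their Bloch components is a single plane wave of frequency $\xi$, which evolves by $U_\omega$ with $b=2\tau\xi$. By (3.1), the sum of their squared $H^1$ norms at step $t$ is $\gtrsim E(t)$. So the series diverges for at least one of them.

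For $\Pi=\Pi_0$ we have $W=-\mathbf m\cdot\sigma/|\mathbf m|$. On the circles $x_2=\pi$ and $x_1=\pi$,
$$\operatorname{Re}(-\sigma_3W)=\mathbf m_3/|\mathbf m|\ge c>0 .$$
This positivity persists under small uniform perturbations, and it passes to the Toeplitz matrices. These are therefore uniformly invertible. Lemma 3.5(ii) and Proposition 3.2 apply in both directions and give $E(t)=o(t^2)$. ∎

**Remark 4.6.** By (3.2), the periodic scheme admits no bound $\sum_m|m-n|^2|U_0^t(m,n)|^2\le Ct^{1-\varepsilon}$ uniform in $n$, whatever the arithmetic type of the irrational number $\tau/\pi$. Unlike Theorem 4.1, this is a statement about transport. It does not identify the spectral type at a given quasi-momentum.

## Appendix A. Two facts on unitary operators

Both lemmas are classical. The first is of the Helton–Howe type [HH], and the second is Guarneri's argument [Gua].

**Lemma A.1.** *Let $U$ be a unitary operator with purely singular spectrum on a separable Hilbert space. If $Y$ is bounded and $C=U^*YU-Y$ is trace class, then $\operatorname{tr}C=0$.*

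*Proof.* It suffices to show that the trace of $C$ over each cyclic subspace $L^2(\mu)$ vanishes. Since $\mu$ is singular, there are finitely many disjoint arcs $I_j$, of positive $\mu$-measure and total length at most $\varepsilon$, which carry all its mass except $\varepsilon$.

Let $e_j$ be their normalized indicators, and let $P_\varepsilon$ project on their span. Testing on continuous functions shows that $P_\varepsilon$ tends strongly to the identity of $L^2(\mu)$. For $z_j\in I_j$ we have $\|Ue_j-z_je_j\|\le|I_j|$, so $|\langle e_j,Ce_j\rangle|\le2\|Y\||I_j|$. Thus $|\operatorname{tr}(P_\varepsilon C)|\le2\varepsilon\|Y\|$, and we let $\varepsilon\to0$. ∎

**Lemma A.2.** *Let $U$ be unitary on $\ell^2(\mathbb Z^2;\mathbb C^q)$. If $u$ has a non-zero absolutely continuous component, then (4.1) holds for every $s>0$.*

*Proof.* Choose a spectral projection $\psi\ne0$ of $u$ whose spectral measure has a bounded density. By Parseval's identity, $\sum_t|\langle e,U^t\psi\rangle|^2\le C$ for all unit vectors $e$. Hence $\sum_t\|\mathbf 1_{|X|\le R}U^t\psi\|_0^2\lesssim R^2$ for $R\ge1$. On the other hand,
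$$\|\psi\|_0^2=\langle U^t\psi,U^tu\rangle\le\|\mathbf 1_{|X|\le R}U^t\psi\|_0\|u\|_0+R^{-s}\|\psi\|_0\|U^tu\|_s .$$
Take $R^s=\max(1,2M/\|\psi\|_0)$. Every $t$ with $\|U^tu\|_s\le M$ then satisfies $\|\mathbf 1_{|X|\le R}U^t\psi\|_0\ge\|\psi\|_0^2/(2\|u\|_0)$. There are $O(R^2)$ such $t$. ∎

## References

[ABJ] J. Asch, O. Bourget, A. Joye, Engineering stable quantum currents at bulk boundaries, arXiv:1906.08181.

[BES] J. Bellissard, A. van Elst, H. Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, *J. Math. Phys.* 35 (1994).

[Bla] B. Blackadar, *K-theory for operator algebras*, 2nd ed., Cambridge University Press, 1998.

[Bou] J. Bourgain, Estimates on Green's functions, localization and the quantum kicked rotor model, *Ann. of Math.* 156 (2002).

[Bro] L. G. Brown, Lidskii's theorem in the type II case, in *Geometric methods in operator algebras (Kyoto, 1983)*, Longman, 1986.

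[BS] A. Böttcher, B. Silbermann, *Analysis of Toeplitz operators*, 2nd ed., Springer, 2006.

[CCIF] G. Casati, B. V. Chirikov, F. M. Izrailev, J. Ford, Stochastic behavior of a quantum pendulum under a periodic perturbation, *Lecture Notes in Physics* 93 (1979).

[CD] F. Castella, G. Dujardin, Propagation of Gevrey regularity over long times for the fully discrete Lie Trotter splitting scheme applied to the linear Schrödinger equation, *M2AN* 43 (2009).

[CG] G. Casati, I. Guarneri, Non-recurrent behaviour in quantum dynamics, *Comm. Math. Phys.* 95 (1984).

[CGS] G. Casati, I. Guarneri, D. L. Shepelyansky, Anderson transition in a one-dimensional system with three incommensurate frequencies, *Phys. Rev. Lett.* 62 (1989).

[Chi] B. V. Chirikov, A universal instability of many-dimensional oscillator systems, *Phys. Rep.* 52 (1979).

[Cho] O. Chodosh, *Infinite matrix representations of classes of pseudo-differential operators*, thesis, Stanford, 2010.

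[CT] Y. Chen, C. Tian, Planck's quantum-driven integer quantum Hall effect in chaos, *Phys. Rev. Lett.* 113 (2014).

[DBF] S. De Bièvre, G. Forni, Transport properties of kicked and quasiperiodic Hamiltonians, *J. Stat. Phys.* 90 (1998).

[DETB] J. P. Dahlhaus, J. M. Edge, J. Tworzydło, C. W. J. Beenakker, Quantum Hall effect in a one-dimensional dynamical system, *Phys. Rev. B* 84 (2011).

[DF] G. Dujardin, E. Faou, Normal form and long time analysis of splitting schemes for the linear Schrödinger equation with small potential, *Numer. Math.* 108 (2007).

[Fao] E. Faou, *Geometric numerical integration and Schrödinger equations*, EMS, 2012.

[FG] E. Faou, B. Grébert, Discrete pseudo-differential operators and applications to numerical schemes, arXiv preprint, September 2021.

[FGP] S. Fishman, D. R. Grempel, R. E. Prange, Chaos, quantum recurrences, and Anderson localization, *Phys. Rev. Lett.* 49 (1982).

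[FJ] E. Faou, T. Jézéquel, Resonant time steps and instabilities in the numerical integration of Schrödinger equations, arXiv:1311.2099.

[GKS] F. Germinet, A. Klein, J. Schenker, Dynamical delocalization in random Landau Hamiltonians, *Ann. of Math.* 166 (2007).

[Gua] I. Guarneri, Spectral properties of quantum diffusion on discrete lattices, *Europhys. Lett.* 10 (1989).

[Her] M. Herman, Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2, *Comment. Math. Helv.* 58 (1983).

[HH] J. W. Helton, R. Howe, Integral operators: commutators, traces, index and homology, *Lecture Notes in Math.* 345 (1973).

[KBMA] K. W. Kim, D. Bagrets, T. Micklitz, A. Altland, Quantum Hall criticality in Floquet topological insulators, arXiv:1910.06892.

[Lan] E. C. Lance, Ergodic theorems for convex sets and operator algebras, *Invent. Math.* 37 (1976).

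[PLB] E. Prodan, B. Leung, J. Bellissard, The non-commutative $n$th-Chern number, arXiv:1305.2425.

[RLBL] M. Rudner, N. Lindner, E. Berg, M. Levin, Anomalous edge states and the bulk-edge correspondence for periodically driven two-dimensional systems, *Phys. Rev. X* 3 (2013).

[ST] J. Shapiro, C. Tauber, Strongly disordered Floquet topological systems, arXiv:1807.03251.

[SW] Y. Shi, L. Wen, All coupling Anderson localization in the quantum kicked rotor model, arXiv:2611.18320.
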